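\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Facts}[Thm]{Facts}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\on}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\nor}[1]{\lVert #1\rVert}
\newcommand{\bI}{\mathbb I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Saccharinity with full measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, without an inaccessible, a proper $\omega^\omega$-bounding forcing that makes every definable set of reals measurable for every finitely splitting lim-sup tree forcing. Under CH it preserves cardinals and forces that the continuum is $\aleph_2$ and that no tree is covered by $\aleph_1$ null sets. Kellner and Shelah had obtained weak measurability, for a single tree forcing with a Ramsey property.
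\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Measurability without unbounded reals}
A set of reals is measurable for a tree forcing $Q$ if every tree in $Q$ can be thinned out so that all or none of its branches lie in the set. It is null if the second alternative can always be achieved. We consider the finitely splitting lim-sup tree forcings. For Sacks forcing, the simplest of them, these are Marczewski's notions.

Solovay~\cite{So} used an inaccessible to make all definable sets regular. Shelah~\cite{Sh84} showed that it is needed for Lebesgue measure but not for the Baire property. For lim-sup forcings it is not needed either: it suffices to add $\aleph_1$ Cohen reals (see \cite[Section~6]{KS}, and \cite{BHL} for Silver forcing). But Cohen extensions contain unbounded reals, and in them $\aleph_1$ null sets cover the reals.

Kellner and Shelah \cite[Theorem~3.4]{KS} avoided both features. Assuming CH, they found a proper, $\aleph_2$-cc, $\omega^\omega$-bounding forcing that makes all definable sets \emph{weakly} measurable, that is, measurable up to unions of $\aleph_1$ null sets. Their forcing depends on $Q$, and $Q$ must have a Ramsey property which excludes, for example, Sacks forcing. They asked whether full measurability holds in their model \cite[Remark~3.5]{KS}.

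Horowitz and Shelah~\cite{HS} and Shelah~\cite{Sh26} carried the method over to ccc forcings, again very non-homogeneous ones and again modulo unions of $\aleph_1$ null sets. The results we know on full regularity in $\omega^\omega$-bounding extensions of $L$ concern low projective levels. Brendle and Khomskii~\cite{BK} obtained a polarized partition property for $\boldsymbol\Sigma^1_2$ sets. Schilhan~\cite{Sch} proved that in the Sacks model all $\boldsymbol\Sigma^1_3$ sets are Marczewski measurable, while there is a $\Delta^1_4$ Bernstein set.

We remove both restrictions from the Kellner--Shelah theorem. One forcing gives full measurability for all lim-sup forcings at once, including those that appear only in the extension. It is proper and $\omega^\omega$-bounding. Under CH it is $\aleph_2$-cc, and in the extension $\aleph_1$ null sets never cover a tree. We also show that the model of~\cite{KS} over $L$ does not satisfy full measurability.

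\subsection*{The construction}
From~\cite{KS} we take the idea that all automorphisms should come from the index set. We cannot also have few generic reals, since we need whole trees of them. Instead we amalgamate, in the spirit of~\cite{Sh84}, but we amalgamate single conditions and not forcings.

A condition consists of countably many continuous functions on a product of finite sets, each of which carries a notion of smallness. Two functions are close if clopen sets separate them only on small sets. If a condition reads two names as close functions, we amalgamate it with a copy of itself so that the first name becomes equal to the copy of the second. So the condition cannot force that a formula distinguishes the two names. It remains to add trees all of whose branches are close.

Properness rests on the halving technique of creature forcing \cite{RS,KS09,FGKS}; for related forcings on products of finite sets with submeasures see~\cite{SZ}. The reflection argument for the covering number goes back to~\cite{JMS}.

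\subsection*{Annotated contents}
\begin{description}
\item[Section~\ref{sec:thm}] We recall the lim-sup forcings and state the theorem.
\item[Section~\ref{sec:spaces}] We introduce products of creatures and their morphisms.
\item[Section~\ref{sec:comb}] We construct free branches, amalgams and homogeneous trees. No forcing is involved.
\item[Section~\ref{sec:P}] We define $P$ and prove the chain condition, properness and bounding.
\item[Section~\ref{sec:meas}] We prove measurability and the statement on coverings.
\item[Section~\ref{sec:KS}] We answer the questions of \cite[Remark~3.5]{KS} and show that our covering number is optimal.
\end{description}

\section{Lim-sup tree forcings and the main theorem}\label{sec:thm}

By a tree we mean a nonempty, finitely splitting subtree $T$ of $\omega^{<\omega}$ without maximal nodes. Its set of branches is $\lim(T)$. ``Almost all'' means all but finitely many.

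\begin{Def}
\begin{itemize}
\item A \emph{weight} is a map $\mu:\omega^{<\omega}\times[\omega]^{<\omega}\to\omega$ that is monotone in the second argument. The weight of a node $\tau$ in $T$ is $\mu(\tau,\{n:\tau\cat n\in T\})$.
\item $T$ is a \emph{$\mu$-tree} if the weights are unbounded along each branch.
\item A \emph{lim-sup forcing} $Q$ consists of all $\mu$-subtrees of some $\mu$-tree $\Tmax$, ordered by inclusion.
\item $\cZ\subseteq\omega^\omega$ belongs to $\bI_Q$ if the trees $T$ with $\lim(T)\cap\cZ=\emptyset$ are dense in $Q$. It is \emph{$Q$-measurable} if the trees $T$ with $\lim(T)\subseteq\cZ$ or $\lim(T)\cap\cZ=\emptyset$ are dense in $Q$.
\end{itemize}
\end{Def}

All forcings of \cite[Section~1]{KS} have this form: round the norm down and ignore nodes outside $\Tmax$. Our measurability is equivalent to that of \cite[Definition~3.3]{KS}.

\begin{Thm}\label{thm:main}
There is a proper, $\omega^\omega$-bounding forcing $P$ with the following properties.
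\begin{enumerate}
\item $P$ forces that every set of reals definable from a real and an element of $V$ is $Q$-measurable for every lim-sup forcing $Q$.
\item If CH holds, then $P$ is $\aleph_2$-cc and forces $2^{\aleph_0}=\aleph_2$. Moreover it forces that for every lim-sup forcing $Q$ and every $T\in Q$, the set $\lim(T)$ is not covered by $\aleph_1$ sets from $\bI_Q$.
\end{enumerate}
\end{Thm}

Part~(1) covers all parameters from $L(\mathbb R)$ and, by properness, all countable sequences of ordinals. Forcing over $L$ and passing to $L(\mathbb R)$ gives:

\begin{Cor}
If ZF is consistent, then so is ZF $+$ DC $+$ ``every set of reals is measurable for every lim-sup forcing'' $+$ ``every element of $\omega^\omega$ is bounded by a constructible one''.
\end{Cor}

In this model there is no Bernstein set, although by~\cite{BL} some $\boldsymbol\Delta^1_2$ set is not Miller measurable.

We code a tree by the map sending $\tau$ to the finite set $\{n:\tau\cat n\in T\}$. So trees, weights and countable sequences of these are elements of $\omega^\omega$. A \emph{modulus} for $(\mu,T)$ is a $b\in\omega^\omega$ such that every node of $T$ of length $b(k)$ has a proper initial segment of weight at least $k$. This is a closed property of $(\mu,T,b)$. By K\"onig's lemma, $T$ is a $\mu$-tree iff it has a modulus. A compact set of such pairs $(\mu,T)$ has a common modulus.

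\section{Products of creatures}\label{sec:spaces}

\subsection{Small sets}

\begin{Def}
\begin{itemize}
\item A \emph{creature} is a hereditarily finite set $F$ with a family of subsets, called \emph{small}, which is closed under subsets and contains $\emptyset$ but not $F$. A non-small subset of $F$ is a creature with the induced family.
\item A union of $c$ small sets is \emph{$c$-small}. The \emph{norm} $\nor F$ is the least $c$ such that $F$ is $c$-small, or $\infty$. For $1\le c<\nor F$, the creature $F[c]$ arises by declaring the $c$-small sets small. So $\nor{F[c]}\ge\nor F/c$.
\item $B\subseteq F\times F'$ is small if the set of $w'\in F'$ for which $\{w:(w,w')\in B\}$ is not small is small. This product is associative.
\item We identify a sequence $X=(X_j)_{j\in\omega}$ of creatures with the compact set $\prod_jX_j$. We put $X_{<m}=\prod_{j<m}X_j$ and $X_{\ge m}=\prod_{j\ge m}X_j$. A subset of $X$ is small if its projection to some $X_{<m}$ is small. Let $\nor X=\min_j\nor{X_j}$ and $X[c]=(X_j[c])_j$.
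\item $X$ is a \emph{space} if for every primitive recursive $g$ we have $\nor{X_{\ge m}}\ge g(m+|X_{<m}|)$ for almost all $m$.
\end{itemize}
\end{Def}

Every small subset of $X$ lies in a small clopen set. A map \emph{respects small sets} if preimages of small sets are small. Induction on the number of factors gives:

\begin{Facts}\label{facts:small}
\begin{enumerate}
\item A clopen $B\subseteq X$ is small iff the set of $z\in X_{\ge m}$ for which $\{s\in X_{<m}:s\cat z\in B\}$ is not small is small.
\item A product $H\times E\subseteq X_{<m}\times X_{\ge m}$, or a box $\prod_jH_j$, is small iff one of its factors is.
\item If $c<\nor X$, every $c$-small subset of $X$ is small in $X[c]$. So $\nor X$ is the least $c$ for which $X$ is $c$-small.
\item If maps $Y_j\to X_j$ respect small sets, so does their product.
\end{enumerate}
\end{Facts}

\begin{Lem}\label{lem:box}
Let $2^{|X_{<j}|}\le c_j<\nor{X_j}$. A closed set $B\subseteq X_{\ge m}$ that is not small in $\prod_{j\ge m}X_j[c_j]$ contains a box $\prod_{j\ge m}H_j$ in which no $H_j$ is small in $X_j$.
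\end{Lem}

\begin{proof}
Consider first a finite product with last factor $X_n$. The set of $w\in X_n$ with a non-small section is not $c_n$-small, and there are at most $c_n$ sections. So one non-small section occurs on a set $H_n$ that is not small in $X_n$. Continue with this section. For the infinite product, apply this to the projections of $B$ and use K\"onig's lemma.
\end{proof}

Fix increasing primitive recursive functions $\rho_n$ with $\rho_n(x)\ge4^{x+1}$, such that each primitive recursive function is bounded by $\rho_n$ for almost all $n$. If $\nor{X_n}\ge\rho_n(n+|X_{<n}|)$ for almost all $n$, then $X$ is a space.

\subsection{Morphisms and closeness}

\begin{Def}
A continuous map $f:Y\to X$ between spaces is a \emph{morphism} if there is a strictly increasing map $m\mapsto n(m)$, defined for almost all $m$, with the following property. For each $t\in Y_{<m}$ there are $s\in X_{<n(m)}$ and a map $f_t:Y_{\ge m}\to X_{\ge n(m)}$ respecting small sets such that
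\[f(t\cat z)=s\cat f_t(z).\]
We call these $m$ the \emph{cuts} of $f$. The morphism is \emph{pure} if $f$ itself respects small sets.
\end{Def}

Morphisms and pure morphisms are closed under composition, which we write as juxtaposition. The map $z\mapsto s\cat z$ is a morphism. The following are pure morphisms: the maps $f_t$; the products in \ref{facts:small}(4), in particular the identity after more sets have been declared small; the identity after consecutive creatures have been merged; and $\mathrm{id}_F\times f$ for pure $f$. If $f:Y\to X$ is pure, then $\ran(f)$ is not small and $\nor X\ge\nor Y$.

A \emph{function on $X$} will always be a continuous map into a zero-dimensional Polish space.

\begin{Def}
Functions $\xi,\xi'$ on $X$ with the same target are \emph{close}, written $\xi\sim\xi'$, if every closed $E$ with $\xi[E]\cap\xi'[E]=\emptyset$ is small. Equivalently, $\xi^{-1}U\setminus\xi'^{-1}U$ is small for every clopen $U$. A family of functions is \emph{sorted} if any two of them are close or have disjoint ranges.
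\end{Def}

Both notions persist under pulling back along pure morphisms, and $\xi\sim\xi'$ implies $h\xi\sim h\xi'$ for continuous $h$. If $\xi_0\sim\xi_1\sim\dots\sim\xi_c$ and $c<\nor X$, then $\xi_0\sim\xi_c$ in $X[c]$. Hence $\sim$ is an equivalence relation on every sorted family, provided $\nor X\ge3$.

\begin{Lem}\label{lem:stab}
Let $\cA_1,\dots,\cA_M$ be families of clopen subsets of a space $X$, each closed under clopen subsets. Let $k\ge2$ and $\nor X>k^{M+1}$. Then some clopen $Y\subseteq X$ can be made into a space of norm at least $k$, with pure inclusion into $X$, so that for each $i$ either $Y\in\cA_i$ or all subsets of $Y$ in $\cA_i$ are small in $Y$.

In particular, if $\nor X>k^{M^2+1}$, any $M$ functions become sorted on such a $Y$.
\end{Lem}

\begin{proof}
Let $r\le M$ be maximal such that some clopen $B$ lies in at least $r$ of the families and is not $k^{M+1-r}$-small. Put $c=k^{M-r}$. If $B\notin\cA_i$, then by maximality every subset of $B$ in $\cA_i$ is $c$-small. Write $B=B'\times X_{\ge m}$ with $\nor{X_{\ge m}}\ge ck$, and let $Y=(B'\times X_{\ge m})[c]$. For the last statement use, for each pair $\xi,\xi'$, the family of clopen $E$ with $\xi[E]\cap\xi'[E]=\emptyset$.
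\end{proof}

Passing from $X$ to $X[c]$ is our form of halving. It can be undone as follows.

\begin{Lem}[Unhalving]\label{lem:unhalve}
If $g:Z\to X[c]$ is a pure morphism, there is a morphism $h:Z'\to Z$ such that $\nor{Z'}>c$ and $gh:Z'\to X$ is pure.
\end{Lem}

\begin{proof}
Take $m$ large and put $F=Z_{<m}$ and $d=2^{|F|}$. For $H\subseteq F$ let $\cA_H$ consist of the clopen $E\subseteq Z_{\ge m}$ such that $g[H\times E]$ is small in $X$. Lemma~\ref{lem:stab}, applied to these families, gives $W\subseteq Z_{\ge m}$ with $\nor W>cd$. Let $F'$ be the set $F$, where now $H$ is small iff $W\in\cA_H$.

If $F'$ were $c$-small, then $g[F\times W]$ would be small in $X[c]$. So $F\times W$ would be small in $Z$, contrary to \ref{facts:small}(2). Thus $Z'=F'\times W[d]$ has norm greater than $c$. The inclusion $h:Z'\to Z$ is a morphism.

Let $B\subseteq X$ be small and clopen. The set of $z\in W$ at which $g^{-1}B$ has section $H$ belongs to $\cA_H$. So it is small in $W$ whenever $H$ is not small in $F'$. There are only $d$ sets $H$, so $(gh)^{-1}B$ is small in $Z'$.
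\end{proof}

\begin{Lem}[Fusion]\label{lem:fusion}
Suppose that we recursively choose spaces $X^n$, numbers $m_n$ and pure morphisms $g_n:X^{n+1}\to X^n_{\ge m_n}$. Put $F_n=X^n_{<m_n}$. If each $m_n$ is large enough in terms of the preceding choices, and $F=(F_n)_n$ is a space, then there are pure morphisms $h_n:F_{\ge n}\to X^n$ with
\[h_n(w\cat z)=w\cat g_nh_{n+1}(z).\]
\end{Lem}

\begin{proof}
For $n\le N$ the $g$'s compose to a pure morphism
\[G_{n,N}:F_n\times\dots\times F_{N-1}\times X^N\to X^n.\]
Choose $m_N$ so that for all $n\le N$ the position just after $F_N$ is a cut of $G_{n,N}$, and so that the corresponding position $\lambda(n,N)$ in $X^n$ increases strictly with $N$. Then each $t\in F_n\times\dots\times F_N$ determines the first $\lambda(n,N)$ coordinates of $G_{n,N}(t\cat z)$. In the limit this defines a continuous $h_n$ with
\[h_n(t\cat z)=G_{n,N}(t\cat g_Nh_{N+1}(z)).\]
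Let $B\subseteq X^n$ be small and clopen. For large $N$ we have $G_{n,N}^{-1}B=B'\times X^N_{\ge m_N}$ and $h_n^{-1}B=B'\times F_{\ge N+1}$ for some $B'$. The first set is small, hence so are $B'$ and the second set. So all $h_n$ respect small sets, and the last displayed equation shows that they are morphisms.
\end{proof}

In such a recursion, a large $m_n$ makes $\nor{X^n_{\ge m_n}}$ exceed any prescribed primitive recursive function of $|F_{<n+1}|$. So at each stage we can afford a primitive recursive loss of norm.

\section{Free branches, amalgams and homogeneous trees}\label{sec:comb}

\subsection{Free branches}

\begin{Def}
An \emph{entry} on a space $X$ is a function $e=(\mu,\eta)$ such that each $\mu(x)$ is a weight and $\eta(x)\in\omega^\omega$. A finite nonempty $E\subseteq X$ is a \emph{$(k,l)$-fan} for $e$ if there is a $\tau$ of length less than $l$ such that for all $x\in E$
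\[\tau\subseteq\eta(x)\quad\text{and}\quad\mu(x)\bigl(\tau,\{\eta(y)(|\tau|):y\in E\}\bigr)\ge k.\]
The entry is \emph{free over} a function $A$ if for every $k$ and almost all $m$ there is an $l$ as follows: for all $s\in X_{<m}$ and all closed non-small $B\subseteq X_{\ge m}$, the set $s\cat B$ contains a $(k,l)$-fan on which $A$ is constant.
\end{Def}

If $e$ is free over $A$ and $f$ is a morphism, then $ef$ is free over $Af$, because each $f_t$ maps closed non-small sets to closed non-small sets. For the trivial weight $\mu_*(\tau,d)=|\tau|$, singletons are $(k,k+1)$-fans. So $(\mu_*,\eta)$ is free over every function.

\begin{Lem}\label{lem:branch}
Let $\mu,T$ be functions on $X$ such that each $T(x)$ is a $\mu(x)$-tree, and let $\nor X\ge2k\ge4$. Then there are a pure morphism $f:Y\to X$ with $\nor Y\ge k$ and a function $\eta$ with $\eta(y)\in\lim(Tf(y))$ such that $(\mu f,\eta)$ is free over $f$.
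\end{Lem}

\begin{proof}
For $z\in\omega^\omega$ define a branch $\eta(x,z)$ of $T(x)$ in steps. At step $n$, follow leftmost successors until a node of weight at least $n$ is reached. Then go to its $z(n)$-th successor, or to the last one if there are too few. By recursion and compactness of $X\times\prod_{i<n}b(i)$, choose $b(n)\in\omega$ larger than the length and the number of successors of every node so reached at step $n$.

We will choose $0=m_0<m_1<\cdots$ and $0=n_0<n_1<\cdots$. As sets, put
\[X'_j=\prod_{m_j\le m<m_{j+1}}X_m,\qquad Z_j=\prod_{n_j\le n<n_{j+1}}b(n),\qquad Y_j=X'_j\times Z_j.\]
A \emph{star} is a subset of $Z_j$ whose members agree below some $n$ and take all $b(n)$ values at $n$. No $n_{j+1}-n_j$ sets without stars cover $Z_j$, since we can use one coordinate to escape from each of them.

Call a subset of $Y_j$ \emph{basic} if its projection to $X'_j$ is small, or if none of its sections in $Z_j$ contains a star. It takes at least $\min(\nor{X'_j},n_{j+1}-n_j)$ basic sets to cover $Y_j$. Declare the unions of $2^{|Y_{<j}|}$ basic sets small. Let $n_1=2k$, and choose $m_1,n_2,m_2,\dots$ in this order, so large that $\nor{Y_j}\ge\max(k,\rho_j(j+|Y_{<j}|))$ for $j\ge1$. The projection $f:Y\to X$ is a pure morphism.

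A closed non-small $B\subseteq Y_{\ge m}$ contains a box with non-basic sides, by Lemma~\ref{lem:box}. Take a star in a section of the first side, and fix one point in each other side. Prefixing any $s\in Y_{<m}$ gives an $(m,l)$-fan on which $f$ is constant, where $l=\max_{n<n_{m+1}}b(n)$.
\end{proof}

\subsection{Amalgamation}

A set $U$ \emph{splits} $K$ if $K$ meets both $U$ and its complement.

\begin{Lem}\label{lem:cloud}
Let $X,Y$ be sequences of creatures, and assign a nonempty $K(y)\subseteq X_j$ to each $y\in Y_j$. Assume that for any $|X_{<j}|$ subsets of $X_j$, the set of $y\in Y_j$ for which one of them splits $K(y)$ is small. Then for every clopen $U\subseteq X_{\ge m}$, the set of $y\in Y_{\ge m}$ for which $U$ splits $\prod_{j\ge m}K(y(j))$ is small.
\end{Lem}

\begin{proof}
Regard $U$ as a subset of $X_m\times\dots\times X_n$ and use induction on $n$. For $y(n)$ outside a small set, no section $\{w:s\cat w\in U\}$ splits $K(y(n))$. For such $y(n)$ the set $\{s:s\cat w\in U\}$ is the same for all $w\in K(y(n))$, and the induction hypothesis applies to it.
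\end{proof}

We say that $A$ \emph{determines} $\xi$ if $\xi$ is constant on the fibres of $A$.

\begin{Lem}[Amalgamation]\label{lem:amal}
There is an increasing primitive recursive $\gamma$ as follows. If $\xi_0\sim\xi_1$ on $X$, $k\ge2$ and $\nor X\ge\gamma(k)$, then there are a space $Y$ with $\nor Y\ge k$ and pure morphisms $f_0,f_1:Y\to X$ such that
\begin{enumerate}
\item $\xi_0f_0=\xi_1f_1$ and $f_0\sim f_1$;
\item if $e$ is free over $A$ and $A$ determines $\xi_0$, then $ef_0$ is free over $(Af_0,f_1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The norm estimate below yields an increasing primitive recursive function $\delta$, and we put $\gamma(k)=\delta(k,1)$. We may replace $X$ by the domain of any pure morphism into $X$. Run a fusion with $X^0=X$, using Lemma~\ref{lem:stab} at each stage. This allows us to assume that for all $j$ we have $\nor{X_j}\ge\delta(k,|X_{<j}|)$ and the functions
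\[z\mapsto\xi_i(s\cat z)\qquad(i<2,\ s\in X_{<j})\]
are sorted on $X_{\ge j}$. Write $[s]_i$ for the $\sim$-class of this function, and let $\Pi_j$ be the set of $(s,t)\in X_{<j}^2$ with $[s]_0=[t]_1$. For $(s,t)\in\Pi_j$ and any set $R$ of classes,
\begin{equation}\label{eq:classes}
H=\{w\in X_j:[t\cat w]_1\in R,\ [s\cat w]_0\notin R\}\text{ is small,}
\end{equation}
because the two close functions map $H\times X_{\ge j+1}$ to disjoint sets.

\emph{The space.} Let $Y_j$ consist of the pairs $(w,v)$ with $w\in X_j$ and $v:\Pi_j\to X_j$ such that $(s\cat w,t\cat v(s,t))\in\Pi_{j+1}$ for all $(s,t)\in\Pi_j$. Put $K(w,v)=\{w\}\cup\ran(v)$. Call $H\subseteq Y_j$ \emph{coherent} if for all $(w,v),(w',v')\in H$ and $(s,t),(s',t)\in\Pi_j$,
\[[s\cat w]_0=[s'\cat w']_0\quad\text{implies}\quad v(s,t)=v'(s',t).\]
A set $B\subseteq Y_j$ is \emph{basic} if
\begin{itemize}
\item[(a)] a single $U\subseteq X_j$ splits $K(y)$ for all $y\in B$, or
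\item[(b)] every coherent subset of $B$ has small projection to $X_j$.
\end{itemize}
The small sets of $Y_j$ are the unions of $c_j=2^{|X_{<j}|+|Y_{<j}|}$ basic sets.

\emph{The norm.} Put $d=|X_{<j}|$. We claim that $r$ basic sets cannot cover $Y_j$ if $\nor{X_j}>2^r(d^2+r)$. The sets $U$ from~(a) divide $X_j$ into at most $2^r$ cells, and some cell $C$ is not $(d^2+r)$-small. For $t\in X_{<j}$ let $R_t=\{[t\cat w]_1:w\in C\}$, and choose $\pi_t:R_t\to C$ with $[t\cat\pi_t(\kappa)]_1=\kappa$. By~\eqref{eq:classes}, the set
\[C'=\{w\in C:[s\cat w]_0\in R_t\text{ for all }(s,t)\in\Pi_j\}\]
is not $r$-small. For $w\in C'$ put $v_w(s,t)=\pi_t([s\cat w]_0)$. The set of all $(w,v_w)$ avoids the given sets of type~(a). It is coherent and projects onto $C'$, so those of type~(b) do not cover it. This proves the claim.

We have $|Y_{<j}|\le d^{1+d^2}$. Taking $r=kc_j$, we get a primitive recursive $\delta$ such that $\nor{X_j}\ge\delta(k,d)$ implies $\nor{Y_j}\ge k$, for every $k$. So $Y$ is a space of the required norm.

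\emph{The maps.} For $y=(w_j,v_j)_j$ put
\[f_0(y)(j)=w_j,\qquad f_1(y)(j)=v_j\bigl(f_0(y)\on j,\ f_1(y)\on j\bigr).\]
By induction $(f_0(y)\on j,f_1(y)\on j)\in\Pi_j$; for $j=0$ this says $\xi_0\sim\xi_1$. Close functions have a common value, so continuity gives $\xi_0f_0=\xi_1f_1$.

By~(b), $f_0$ is a pure morphism. For the moment, let only the unions of $|X_{<j}|$ basic sets be small. Then Lemma~\ref{lem:cloud} gives $(f_0)_t\sim(f_1)_t$ for all $m$ and $t\in Y_{<m}$. So $(f_1)_t$ pulls small clopen sets back to $2$-small sets. Since $c_j\ge2|X_{<j}|$, it follows that $f_1$ is a pure morphism on $Y$. The case $m=0$ gives $f_0\sim f_1$.

\emph{Freeness.} Fix $k'$, and let $m,l$ be as in the freeness of $e$ for $k'$. Let $t\in Y_{<m}$, and let $B\subseteq Y_{\ge m}$ be closed and not small. By Lemma~\ref{lem:box} and~(b), $B$ contains a box whose sides are coherent and have non-small projections. So there are finitely many points $y$, with prefix $t$ and tail in this box, whose $f_0$-images form a $(k',l)$-fan on which $A$ is constant. Then $\xi_0f_0(y)$ is the same for all these $y$, and hence so is $[f_0(y)\on j]_0$ for each $j$. By coherence and induction on $j\ge m$, so is $f_1(y)\on j$.
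\end{proof}

\subsection{Homogeneous trees}

We need a version of freeness that can be checked one creature at a time.

\begin{Def}
A \emph{scaffold} for an entry $e$ over $A$ consists of equivalence relations $\equiv$ on $X_{<j}$ and numbers $l_j$, for almost all $j$, with the following properties. We write $[s]$ for the class of $s$.
\begin{itemize}
\item[(S1)] If $s\equiv t$ in $X_{<j}$ and $R$ is a set of classes, then $\{w\in X_j:[s\cat w]\in R,\ [t\cat w]\notin R\}$ is small.
\item[(S2)] For $s\in X_{<j}$, every non-small subset of $X_j$ contains a \emph{fan above $s$}. By this we mean a set $v$ such that the sequences $s\cat w$ ($w\in v$) are equivalent, and any choice of one point of $X$ extending each of them is a $(j,l_j)$-fan.
\item[(S3)] If $x\on j\equiv x'\on j$ for almost all $j$, then $A(x)=A(x')$.
\end{itemize}
\end{Def}

A scaffold remains one if more sets are declared small.

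\begin{Lem}\label{lem:scaffold}
Suppose that $e$ has a scaffold over $A$ on $X$, and that $c_j=|X_{<j}|\cdot2^{|X_{<j}|}<\nor{X_j}$ for all $j$. Then $e$ is free over $A$ on the space $X^*=(X_j[c_j])_j$.
\end{Lem}

\begin{proof}
Let $m$ be large, $s\in X_{<m}$, and $B\subseteq X^*_{\ge m}$ closed and not small. By Lemma~\ref{lem:box}, $B$ contains a box $\prod_jH_j$ such that no $H_j$ is $|X_{<j}|$-small in $X_j$. A fan above $s$ inside $H_m$ gives equivalent sequences $s_1,\dots,s_r\in X_{<m+1}$, with $r\le|X_m|$.

We extend them through the box, keeping them equivalent. Suppose that they have reached length $j$, and put $R_i=\{[s_i\cat w]:w\in H_j\}$. By (S1) there is a $w\in H_j$ with $[s_1\cat w]\in R_i$ for all $i\le r$. So all $s_i$ can be extended into this class. The resulting points form an $(m,l_m)$-fan, and $A$ is constant on it by (S3).
\end{proof}

\begin{Lem}\label{lem:trees}
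Suppose that $(\mu,\eta)$ has a scaffold over $A$ on $X$, that $A$ determines $\mu$ and a tree-valued function $T$, and that $\eta(x)\in\lim(T(x))$ for all $x$. Then there are a morphism $f:Y\to X$ and functions $S_n$ $(n\in\omega)$ on $Y$ such that:
\begin{enumerate}
\item $S_n(y)$ is a $\mu f(y)$-subtree of $Tf(y)$.
\item The following holds for almost all $n$ and all $t\in Y_{<n}$. Let $g:Z\to Y_{\ge n}$ be a pure morphism, and let $\nu$ be a function on $Z$ with $\nu(z)\in\lim(S_n(t\cat g(z)))$. Then $(Ah,\eta h)\sim(Ah,\nu)$, where $h(z)=f(t\cat g(z))$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $Y_j$ consist of the pairs $(w,v)$ where $w\in X_j$, and $v$ assigns to each pair $s\equiv t$ in $X_{<j}$ a fan $v(s,t)$ above $t$ such that $t\cat w'\equiv s\cat w$ for all $w'\in v(s,t)$. Put $K(w,v)=\{w\}\cup\bigcup\ran(v)$. A subset of $Y_j$ is basic if it has small projection to $X_j$, or if a single $U\subseteq X_j$ splits $K(y)$ for all its members $y$. The small sets are the unions of $d=|X_{<j}|$ basic sets.

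Given $r$ basic sets, consider the at most $2^r$ cells $C$ determined by their sets $U$. Let $R_{C,t}$ be the set of classes $[t\cat w']$ where $w'$ belongs to a fan above $t$ contained in $C$. By (S2) and (S1), the sets
\[\{w\in C:[t\cat w]\notin R_{C,t}\}\quad\text{and}\quad\{w:[t\cat w]\in R_{C,t},\ [s\cat w]\notin R_{C,t}\}\]
are small for $s\equiv t$. If $\nor{X_j}>r+2^{r+1}d^2$, some $w$ avoids all of them and all the given small projections. Then $v$ can be chosen with $K(w,v)$ inside the cell of $w$, and $(w,v)$ avoids the $r$ basic sets.

Fix $j_0$ such that for $j\ge j_0$ the scaffold is defined and this estimate applies with $r=d$. For $j<j_0$ use $Y_j=X_j$ and $K(w)=\{w\}$ instead. The size of $Y_{<j}$ has a primitive recursive bound in $j+|X_{<j}|$. So $Y$ is a space, and the projection $f:Y\to X$ is a morphism.

For $y\in Y$, write $y(j)=(w_j,v_j)$ when $j\ge j_0$. For $n\ge j_0$ let $E_n(y)$ be the compact set of all $x\in X$ with
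\[x\on n=f(y)\on n\quad\text{and}\quad x(j)\in v_j(f(y)\on j,\ x\on j)\text{ for }j\ge n.\]
By induction these $x$ satisfy $x\on j\equiv f(y)\on j$ for $j\ge n$. By (S3), the functions $A$, $\mu$ and $T$ take the same values at $x$ as at $f(y)$. Let $S_n(y)$ be the tree with $\lim(S_n(y))=\eta[E_n(y)]$. It depends continuously on $y$, since $\eta$ is uniformly continuous and $y\on j$ determines the projection of $E_n(y)$ to $X_{<j}$.

For each $j\ge n$, every $x\in E_n(y)$ passes through a fan above $x\on j$ all of whose members extend to points of $E_n(y)$. So $\eta(x)$ has a node of weight at least $j$ in $S_n(y)$. This proves~(1), with $S_n=S_{j_0}$ for $n<j_0$.

For~(2), let $U$ be a clopen subset of the target of $(A,\eta)$, and let $y=t\cat y'$. Both $E_n(y)$ and the point $f(y)$ lie in $(f(y)\on n)\cat\prod_{j\ge n}K(y(j))$. By Lemma~\ref{lem:cloud}, $(A,\eta)^{-1}U$ splits this set only for a small set of $y'$. If $g(z)$ is outside that small set, $U$ does not separate $(Ah(z),\eta h(z))$ from $(Ah(z),\nu(z))$.
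\end{proof}

\section{A forcing with many automorphisms}\label{sec:P}

\subsection{The index set and the conditions}

Let $I$ consist of the pairs $(\alpha,b)$ with $\alpha<\omega_2$ and $b$ a finite subset of $\omega_2\setminus\alpha$. Order it by
\[(\alpha,b)\le(\alpha',b')\quad\text{iff}\quad\alpha\le\alpha'\text{ and }b'=b\setminus\alpha'.\]
The elements above a given one form a chain. We call the sets $I_{<i}$ and $I_{\le i}$ \emph{cones}. An element outside a cone $C$ is above all elements of $C$ or above none of them. Incomparable elements have disjoint cones.

Put $i_\beta=(\beta,\emptyset)$ and $I_\beta=I_{<i_\beta}=\{(\alpha,b)\in I:\alpha<\beta,\ b\subseteq\beta\}$. These sets have size at most $\aleph_1$ and form a continuous chain with union $I$. Let $\sigma_\beta$ send $(\alpha,b)$ to $(\alpha,b\mathbin\triangle\{\beta\})$ if $\alpha\le\beta$, and fix it otherwise. This is an automorphism of $I$, and every element of $\sigma_\beta[I_\beta]$ is incomparable with every element of $I_\beta$.

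\begin{Def}
A condition $p\in P$ consists of a space $X^p$, a countable set $\dom(p)\subseteq I$, and entries $e^p_i=(\mu^p_i,\eta^p_i)$ on $X^p$ for $i\in\dom(p)$, such that each $e^p_i$ is free over
\[A^p_i=(e^p_j:j\in\dom(p),\ j<i).\]
We put $q\le p$ if $\dom(q)\supseteq\dom(p)$ and there is a morphism $f:X^q\to X^p$ with $e^q_i=e^p_if$ for all $i\in\dom(p)$. We then say that $q\le p$ \emph{via} $f$. If $f$ is pure, $q$ is a \emph{pure extension} of $p$.
\end{Def}

Automorphisms of $I$ act on $P$. The pullback $pf$ of $p$ along a morphism $f$ is a condition below $p$. For $s\in X^p_{<m}$ let $p^{[s]}$ be the pullback along $z\mapsto s\cat z$. By continuity of morphisms, $\{p^{[s]}:s\in X^p_{<m}\}$ is predense below $p$.

Restrictions $p\on C$ are conditions, and we can always enlarge the domain by constant entries with weight $\mu_*$. If no element of $\dom(p)$ is $\ge i$, we can \emph{store} any function $\xi:X^p\to\omega^\omega$ at $i$ by adding the entry $(\mu_*,\xi)$.

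\begin{Lem}\label{lem:graft}
Let $C$ be a cone, let $p,q$ be conditions on the same space $X$, and let $u=\dom(p)\cap C\subseteq\dom(q)\subseteq C$. Suppose that $(e^p_i)_{i\in u}\sim(e^q_i)_{i\in u}$ and $\nor X\ge\gamma(k)$, where $k\ge2$. Then there are pure morphisms $f_0\sim f_1$ from a space of norm at least $k$ into $X$ such that $pf_0\cup qf_1$ is a condition. In particular $p$ and $q$ are compatible.
\end{Lem}

\begin{proof}
Apply Lemma~\ref{lem:amal} to the two close functions. Then $pf_0$ and $qf_1$ agree on $u$. At $i\in C$ freeness is inherited from $q$. At an $i\notin C$ that is above no element of $C$ it is inherited from $p$. If $i\notin C$ is above all of $C$, then $A^p_i$ determines $(e^p_j)_{j\in u}$, and the new entries below $i$ are determined by $f_1$. So \ref{lem:amal}(2) applies.
\end{proof}

\begin{Lem}[CH]\label{lem:cc}
$P$ has size $\aleph_2$ and is $\aleph_2$-cc.
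\end{Lem}

\begin{proof}
Only $\aleph_1$ conditions have their domain in a given $I_\beta$. Consider conditions $p_\alpha$, for $\alpha<\omega_2$ of cofinality $\omega_1$. Passing to some $p_\alpha^{[s]}$, we may assume that their spaces have norm at least $\gamma(2)$. By Fodor's lemma there are $\alpha<\beta$ with $p_\alpha\on I_\alpha=p_\beta\on I_\beta$, including the space, and $\dom(p_\alpha)\subseteq I_\beta$. Apply Lemma~\ref{lem:graft} to $C=I_\beta$, $p=p_\beta$ and $q=p_\alpha$.
\end{proof}

\subsection{Extending one member of a system}

A \emph{system} is a finite family $(p_s)_{s\in F}$ of conditions with the same space and the same domain. For a finite subset $J$ of the domain, it is \emph{$J$-sorted} if $(A_i^{p_s})_{s\in F}$ is sorted for each $i\in J$. We write $s\equiv_it$ for $A_i^{p_s}\sim A_i^{p_t}$.

\begin{Lem}\label{lem:glue}
There is a primitive recursive $\gamma^*$ as follows. Let $(p_s)_{s\in F}$ be a $J$-sorted system on $X$, with $|F|,|J|\le M$, and let $k\ge3$. Let $q$ be a pure extension of some $p_{s_0}$ with $\nor{X^q}\ge\gamma^*(k,M)$. Then there are a pure morphism $g:Y\to X$ with $\nor Y\ge k$ and a $J$-sorted system $(q_s)_{s\in F}$ on $Y$, with the same relations $\equiv_i$ $(i\in J)$, such that $q_s\le p_s$ via $g$ for all $s$, and $q_{s_0}\le q$.
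\end{Lem}

\begin{proof}
Since $\nor X\ge\nor{X^q}\ge3$, the $\equiv_i$ are equivalence relations. For $j<i$ the relation $\equiv_i$ refines $\equiv_j$. Below, $\equiv_i$ always refers to the given system.

Pull the system back to $X^q$ and put $q_{s_0}=q$. We treat the other $t\in F$ one at a time, extending $p_t$ to a condition $q_t$ with domain $\dom(q)$. Consider those $i\in J$ for which $t\equiv_it_i$ for some previously treated $t_i$. The maximal ones among them have disjoint cones. For each maximal $i$ in turn, apply Lemma~\ref{lem:graft} to $C=I_{<i}$, the current condition at $t$, and $q_{t_i}\on C$. Use the result as the new condition at $t$, and pull all other conditions back along $f_0$. As $f_0\sim f_1$, the new functions $A_i$ at $t$ and at $t_i$ are close, and later steps preserve this. Finally fill the remaining indices with constant entries of weight $\mu_*$.

Let $j\in J$. If $t$ is not the first treated member of its $\equiv_j$-class, then $j\le i$ for one of the maximal $i$ above. So $A_j^{q_t}\sim A_j^{q_{t_i}}$, where $t_i$ is an earlier member of the class. Thus any two members of a class are linked by at most $M$ close pairs. After replacing the final space $Y'$ by $Y'[M]$, their functions $A_j$ are close. Disjoint ranges remain disjoint when entries are added.

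We used Lemma~\ref{lem:graft} at most $M^2$ times. So we can let $\gamma^*(k,M)$ be the $M^2$-th iterate of $\gamma$, applied to $kM$.
\end{proof}

\subsection{Properness, bounding and reading of names}

For an open set $D\subseteq P$, say that $p$ is \emph{essentially in} $D$ if for some $m$ all $p^{[s]}$ with $s\in X^p_{<m}$ belong to $D$. This passes to all stronger conditions.

\begin{Thm}\label{thm:fusion}
Let $p\in P$, and let $D_l$ $(l\in\omega)$ be open dense. There is a $q\le p$ which is essentially in every $D_l$, and such that each $e^q_i$ has a scaffold over $A^q_i$. If $P$, $p$ and each $D_l$ belong to $N\prec H(\chi)$, we can arrange that each $D_l\cap N$ is predense below $q$.
\end{Thm}

\begin{proof}
\emph{The recursion.} We run a fusion as in Lemma~\ref{lem:fusion}. Stage $n$ produces a system $(p^n_s)_{s\in F_{<n}}$ on a space $X^n$ of norm at least $k_n=\rho_n(n+|F_{<n}|)$. Stage $0$ starts from a single condition $p^{[s]}$. Stage $n+1$ starts from the conditions $(p^n_s)^{[w]}$ on $X^n_{\ge m_n}$, indexed by $s\cat w\in F_{<n+1}$.

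At the start of stage $n$ we choose a subset $J_n$ of the current domain with $|J_n|\le n$. By bookkeeping, the $J_n$ increase and exhaust all indices that ever appear. For fixed $n$, the norm needed to begin the following steps is a primitive recursive function of $|F_{<n}|$. So we may assume that it is available.

\emph{Step 1.} Make the system $J_n$-sorted by Lemma~\ref{lem:stab}. This defines relations $\equiv_i$ on $F_{<n}$ for $i\in J_n$, which Steps 2 and 3 preserve.

\emph{Step 2.} We arrange the following for all $l\le n$ and $s\in F_{<n}$:
\begin{equation}\label{eq:dich}
\text{if a pure extension of $p^n_s$ is essentially in $D_l$, then so is $p^n_s$.}
\end{equation}
Put $M=(n+1)|F_{<n}|$, $c_M=1$ and $c_r=\gamma^*(k_nc_{r+1},M)$ for $r<M$. After $r$ rounds we have a system $(p_s)$ on a space $X$ with $\nor X\ge k_nc_r$, such that $p_s$ is essentially in $D_l$ for at least $r$ pairs $(l,s)$. If the system pulled back to $X[c_r]$ satisfies~\eqref{eq:dich}, we take it and stop. Otherwise take a pair $(l,s)$ for which it fails. By Lemma~\ref{lem:unhalve}, the condition $p_s$ on $X$ has a pure extension of norm greater than $c_r$ that is essentially in $D_l$. Lemma~\ref{lem:glue} gives the system for the next round. The process stops after at most $M$ rounds.

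\emph{Step 3.} Let $X$ be the current space. Choose $m$ and $l_n$ witnessing freeness, for $k=n$, of all $e_i^{p_s}$ with $i\in J_n$, and such that $\nor{X_{\ge m}}\ge k_n|X_{<m}|$. Let $X^n$ arise from $X$ by replacing $X_j$ with $X_j[|X_{<m}|]$ for all $j\ge m$. Let $(p^n_s)$ be the system on $X^n$; it still satisfies~\eqref{eq:dich}. A set all of whose sections in $X_{\ge m}$ are small is small in $X^n$. So for $i\in J_n$ and $s\in F_{<n}$:
\begin{equation}\label{eq:fan}
\begin{gathered}
\text{every closed non-small subset of $X^n$ contains}\\
\text{an $(n,l_n)$-fan for $e_i^{p^n_s}$ on which $A_i^{p^n_s}$ is constant.}
\end{gathered}
\end{equation}

\emph{Step 4.} Choose $m_n$ large enough for Lemma~\ref{lem:fusion} and for the next stage. For each entry $(\mu,\eta)$ in~\eqref{eq:fan}, require also that $x\on m_n$ determines $\eta(x)\on l_n$ and the finitely many values of $\mu(x)$ that are relevant to $(n,l_n)$-fans.

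\emph{The limit.} We have $p^{n+1}_{s\cat w}\le(p^n_s)^{[w]}$ via one pure morphism $g_n$. With $h_n$ from Lemma~\ref{lem:fusion}, define entries on $F$ by
\[e_i(s\cat z)=e_i^{p^n_s}(h_n(z))\qquad(s\in F_{<n},\ i\in\dom(p^n_s)).\]
This does not depend on $n$. We check that $\equiv_i$ is a scaffold for $e_i$ over $(e_j)_{j<i}$. Let $i\in J_n$. Note that $\ran(g_n)$ is closed and not small, and that it lies in the clopen set chosen in Step~1 of stage $n+1$.

For (S1), let $s\equiv_it$ in $F_{<n}$, and let $H\subseteq F_n$ be the set in question. By Step~1 of stage $n+1$, the close functions $A_i^{p^n_s}$ and $A_i^{p^n_t}$ map $H\times\ran(g_n)$ to disjoint sets. So $H$ is small.

For (S2), let $H\subseteq F_n$ be non-small. Take a fan in $H\times\ran(g_n)$ as in~\eqref{eq:fan}, and let $v$ be its projection to $H$. The functions sorted in Step~1 of stage $n+1$ that belong to the $s\cat w$ ($w\in v$) have a common value. So these sequences are equivalent. By Step~4, $v$ is a fan above $s$.

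For (S3), let $j<i$ be an index that appears. By the proof of Lemma~\ref{lem:fusion} and uniform continuity, the diameters of the sets $\ran(e_j^{p^n_s})$ tend to $0$ as $n\to\infty$. This range contains $e_j(x)$ whenever $s\subseteq x$, and the ranges for $s\equiv_it$ meet. This gives (S3).

By Lemma~\ref{lem:scaffold}, the $e_i$ form a condition $q$ on the space $F^*$. Each $q^{[s]}$ with $s\in F_{<n}$ is a pure extension of $p^n_s$. In particular $q\le p$.

\emph{Meeting $D_l$.} Fix $l$. For $n\ge l$ call $s\in F_{<n}$ \emph{good} if $p^n_s$ is essentially in $D_l$, and \emph{bad} otherwise. If $s$ is bad, then
\[H_s=\{w\in F_n:s\cat w\text{ is good}\}\]
is small in $F_n$. Otherwise the conditions $p^{n+1}_{s\cat w}$ ($w\in H_s$) combine to a condition on the space $H_s\times X^{n+1}$. This is a pure extension of $p^n_s$ which is essentially in $D_l$, contradicting~\eqref{eq:dich}.

Suppose that $s_0\in F_{<l}$ is bad. For $n\ge l$, remove from $F^*_n$ the union of the $H_s$ over all bad $s\in F_{<n}$. This union is small in $F^*_n$, so the norm drops by at most $1$. We obtain a space $Z\subseteq F^*_{\ge l}$ such that $s_0\cat s$ is bad for every finite initial segment $s$ of a point of $Z$. Let $r$ be the pullback of $q^{[s_0]}$ to $Z$, and take $r'\le r$ in $D_l$. At a cut of the witnessing morphism, some $r'^{[t]}\in D_l$ is a pure extension of some $r^{[s]}$. So it is a pure extension of $p^n_{s_0\cat s}$, where $n=l+|s|$. This contradicts~\eqref{eq:dich}.

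Hence all $s\in F_{<l}$ are good, and $q$ is essentially in $D_l$. Finally, each stage can be carried out inside $N$. Then the finitely many conditions witnessing that the $p^l_s$ are essentially in $D_l$ belong to $N$, and they are predense below $q$.
\end{proof}

Let $\dot x$ be a name for a real. We say that $p$ \emph{reads} $\dot x$ as the function $\xi:X^p\to\omega^\omega$ if for every $l$, for almost all $m$ and for all $z\in X^p$, the condition $p^{[z\on m]}$ forces $\dot x\on l=\xi(z)\on l$. The following are immediate.

\begin{Facts}\label{facts:read}
\begin{enumerate}
\item If $p$ reads $\dot x$ as $\xi$ and $q\le p$ via $f$, then $q$ reads $\dot x$ as $\xi f$.
\item If $p$ reads $\dot x$ as $\xi$ and $C$ is closed, then $p\Vdash\dot x\in C$ iff $\ran(\xi)\subseteq C$. In particular, names that $p$ reads as the same function are forced by $p$ to be equal.
\item For each $i\in I$ there is a name $\dot\eta_i$ which every $p$ with $i\in\dom(p)$ reads as $\eta^p_i$. It names the union of all $\tau$ such that, for some $p$ in the generic filter, all values of $\eta^p_i$ extend $\tau$.
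\end{enumerate}
\end{Facts}

\begin{Cor}\label{cor:proper}
$P$ is proper. Every name for a real is read by a dense set of conditions. So $P$ is $\omega^\omega$-bounding, and under CH it forces $2^{\aleph_0}\le\aleph_2$.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{thm:fusion} to the open dense sets in a countable $N$, respectively to the sets of conditions deciding $\dot x\on l$. Functions on spaces have compact range, which gives bounding. Under CH there are only $\aleph_2$ pairs $(p,\xi)$.
\end{proof}

Whenever we read a name for a $\dot\mu$-tree, we also read a name for a modulus. By \ref{facts:read}(2), the resulting functions $\mu,T$ are such that each $T(x)$ is a $\mu(x)$-tree. Conversely, if names are read as such functions, then a common modulus shows that $\dot T$ is forced to be a $\dot\mu$-tree.

\section{Measurability and covering}\label{sec:meas}

Fix names $\dot a,\dot\mu,\dot T$ for a real, a weight and a $\dot\mu$-tree. Call $p$ \emph{prepared at} $i\in\dom(p)$ if
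\begin{itemize}
\item $p\on I_{<i}$ reads $(\dot a,\dot\mu,\dot T)$ as a function $(a,\mu,T)$ that is stored at some index below $i$, and
\item $e^p_i=(\mu,\eta)$, where $\eta(x)\in\lim(T(x))$ for all $x$.
\end{itemize}
This passes to stronger conditions.

Any condition has an extension $p_1$ that reads and stores $(\dot a,\dot\mu,\dot T)$ on a space of norm at least $4$. For every $\beta$ with $\dom(p_1)\subseteq I_\beta$, Lemma~\ref{lem:branch} then gives a condition $p_2$ prepared at $i_\beta$ with $p_2\on I_\beta\le p_1$.

A condition prepared at $i$ can be extended by Theorem~\ref{thm:fusion} so that $e_i$ has a scaffold over $A_i$. We can then pull it back to the space $Y$ of Lemma~\ref{lem:trees}, with $A=A_i$. We say that the resulting condition \emph{carries the trees} $S_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that some condition forces the following, where $v\in V$: every $\dot\mu$-subtree of $\dot T$ has a branch $x$ with $\varphi(x,\dot a,\check v)$ and a branch $x$ with $\neg\varphi(x,\dot a,\check v)$. Extend it to a condition $p$ on a space $Y$ that is prepared at some $i$, decides $\varphi(\dot\eta_i,\dot a,\check v)$, and carries trees $S_n$. By symmetry we may assume that
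\[p\Vdash\varphi(\dot\eta_i,\dot a,\check v).\]
Store $(S_n)_n$ at an index above $\dom(p)$. This gives names $\dot S_n$ that are forced to be $\dot\mu$-subtrees of $\dot T$. Choose names $\dot\nu_n$ for branches of $\dot S_n$ with $\neg\varphi(\dot\nu_n,\dot a,\check v)$. Take an extension $p'$, via $g:Z\to Y$, that reads $(\dot\nu_n)_n$.

Let $m$ be a large cut of $g$, and put $n=n(m)$. Pick $t\in Z_{<m}$ and let $q=p'^{[t]}$. Then $\nor{X^q}\ge\gamma(2)$. The condition $q$ reads $(\dot a,\dot\eta_i)$ as a function $\xi_0$, and $(\dot a,\dot\nu_n)$ as a function $\xi_1$. By Lemma~\ref{lem:trees}(2), applied to the pure morphism $g_t$, we have $\xi_0\sim\xi_1$. Lemma~\ref{lem:amal} gives morphisms with $\xi_0f_0=\xi_1f_1$.

Choose $\beta$ with $\dom(q)\subseteq I_\beta$, and put $\sigma=\sigma_\beta$. No index of $qf_0$ is comparable with an index of $\sigma(qf_1)$. So
\[r=qf_0\cup\sigma(qf_1)\]
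is a condition. It reads $(\dot a,\dot\eta_i)$ and $(\sigma\dot a,\sigma\dot\nu_n)$ as the same function, so it forces them to be equal. But $r\le q$ forces $\varphi(\dot\eta_i,\dot a,\check v)$, and $r\le\sigma q$ forces $\neg\varphi(\sigma\dot\nu_n,\sigma\dot a,\check v)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Assume CH. Let $\dot Q$ name the set of $\dot\mu$-subtrees of $\dot T$, and let $p_0$ force $\dot\cZ_\zeta\in\bI_{\dot Q}$ for all $\zeta<\omega_1$. Take $p_1\le p_0$ reading and storing the names as above. Let $M\prec H(\chi)$ have size $\aleph_1$, be closed under countable sequences, and contain all these objects. Then $\beta=M\cap\omega_2$ is an ordinal of cofinality $\omega_1$, and $P\cap M$ consists of the conditions with domain in $I_\beta$.

Let $p_2$ be prepared at $i=i_\beta$, with $p_2\on I_\beta\le p_1$. It forces $\dot\eta_i\in\lim(\dot T)$. We show that it forces $\dot\eta_i\notin\dot\cZ_\zeta$ for each $\zeta$. So fix $\zeta$ and $p\le p_2$. We may assume that $p$ carries trees $S_n$ on its space $Y$.

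Choose $\alpha<\beta$ with $\dom(p)\cap I_\beta\subseteq I_\alpha$. Let $q_0$ be $p\on I_\beta$ with $(S_n)_n$ stored at $i_\alpha$. Then $q_0\in M$, $q_0\le p_0$, and $q_0$ forces that the corresponding names $\dot S_n$ are in $\dot Q$. In $M$ choose names $\dot T_n$ such that
\[q_0\Vdash\dot T_n\in\dot Q,\quad\dot T_n\subseteq\dot S_n,\quad\lim(\dot T_n)\cap\dot\cZ_\zeta=\emptyset.\]
Still in $M$, choose $q_1\le q_0$, via $g:Z\to Y$, that reads each $\dot T_n$ as a function $T_n$. So $\dom(q_1)\subseteq I_\beta$.

Take a large cut $m$ of $g$, put $n=n(m)$, and pick $t\in Z_{<m}$. Apply Lemma~\ref{lem:branch} on $Z_{\ge m}$ to the pullbacks of $\mu$ and $T_n$ along $z\mapsto t\cat z$. We get a pure morphism $h:Z'\to Z_{\ge m}$ with $\nor{Z'}\ge\gamma(2)$, and a branch $\nu$ of $T_n$ such that $(\mu,\nu)$ is free over $h$. Here and below we regard all functions as pulled back to $Z'$.

Let $p'$ be the pullback of $p$ to $Z'$. Let $q'$ be the pullback of $q_1$, together with the entry $(\mu,\nu)$ at $i$. This is a condition. It forces $\dot\eta_i\in\lim(\dot T_n)$, and hence $\dot\eta_i\notin\dot\cZ_\zeta$. By Lemma~\ref{lem:trees}(2), applied to $g_th$,
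\[(A_i^{p'},\eta_i^{p'})\sim(A_i^{p'},\nu).\]
The weight $\mu$ is stored in $A_i^{p'}$. So Lemma~\ref{lem:graft} applies to $p'$ and $q'$ with $C=I_{\le i}$. Thus $p$ has an extension forcing $\dot\eta_i\notin\dot\cZ_\zeta$, as required.

Singletons are null for Sacks forcing, so $P$ forces $2^{\aleph_0}\ge\aleph_2$. Lemma~\ref{lem:cc} and Corollary~\ref{cor:proper} give the remaining claims.
\end{proof}

\section{The Kellner--Shelah model and the covering number}\label{sec:KS}

Kellner and Shelah ask whether all definable sets are measurable in their model, and whether $\bI_Q$ differs there from its closure under unions of size $\aleph_1$ \cite[Remark~3.5]{KS}. Both questions can be answered from their own results.

Their model arises from a ground model $V$ of CH by iterating a suitable $Q$ along a linear order. Let $\eta_i$ be the generic reals, $V_{<i}$ the intermediate models, and $E$ the set of all $\eta_i$. We use the following facts from \cite[Sections 2, 4 and 5]{KS}.
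\begin{itemize}
\item $\eta_i$ is $Q$-generic over $V_{<i}$, and every real lies in some $V_{<i}$.
\item $E$ meets $\lim(T)$ for every $T\in Q$.
\item Every element of $\lim(\Tmax)\setminus E$ is a branch of a subtree of $\Tmax$ from $V$ on which the norm is bounded. The branches of such a tree form a set in $\bI_Q$.
\end{itemize}

\begin{Lem}
In that model $E$ is not $Q$-measurable, and $\lim(\Tmax)\setminus E$ is a union of $\aleph_1$ sets from $\bI_Q$ that is not in $\bI_Q$. If $V=L$, then $E$ is ordinal definable.
\end{Lem}

\begin{proof}
By genericity, no $\eta_i$ lies on a tree of bounded norm from $V$. So $\lim(\Tmax)\setminus E$ is exactly the set of branches of these $\aleph_1$ trees. If $V=L$, it is therefore ordinal definable.

It remains to see that $\lim(T)\not\subseteq E$ for every $T\in Q$. Let $T\in V_{<i}$. Since $T$ is perfect, it has infinitely many branches in $V_{<i}[\eta_i]\setminus V_{<i}$. But $\eta_i$ is the only element of $E$ in this difference.
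\end{proof}

Every $\omega^\omega$-bounding extension of a model of CH satisfies $\mathfrak d=\aleph_1$. The next lemma therefore shows that $\aleph_1$ cannot be replaced by $\aleph_2$ in the covering statement of Theorem~\ref{thm:main}(2), even if a larger continuum is allowed. It adapts the familiar argument that Sacks forcing collapses the continuum, cf.~\cite{JMS,Si}.

\begin{Lem}
Let $Q$ be a lim-sup forcing in which singletons have weight $0$, as in~\cite{KS}. Then $\lim(\Tmax)$ is covered by $\mathfrak d^+$ sets from $\bI_Q$.
\end{Lem}

\begin{proof}
All trees in $Q$ are perfect, so points are null and we may assume $\mathfrak d^+\le2^{\aleph_0}$. Fix almost disjoint infinite sets $a_\zeta\subseteq\omega$ for $\zeta<\mathfrak d^+$, and a dominating family of $\mathfrak d$ interval partitions of $\omega$. A \emph{$(\Pi,\zeta)$-tree} is a tree in $Q$ that splits only in those intervals of $\Pi$ whose index is in $a_\zeta$. For $\zeta\ne\zeta'$, a $(\Pi,\zeta)$-tree and a $(\Pi,\zeta')$-tree have only finitely many common branches.

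For $T\in Q$ there is a $\Pi$ in the family such that, for each $k$ and almost every interval of $\Pi$, every branch of $T$ has a node of weight at least $k$ in that interval. So $T$ contains a $(\Pi,\zeta)$-tree for every $\zeta$. Also, each tree in $Q$ has $2^{\aleph_0}$ subtrees in $Q$ with pairwise disjoint sets of branches: alternate between keeping all successors at nodes of high weight and following one of two directions according to the next bit of a real.

By a recursion of length $2^{\aleph_0}$ we can therefore choose, for each pair $(T,\zeta)$, a partition $\Pi$ and a $(\Pi,\zeta)$-tree $S_{T,\zeta}\subseteq T$ sharing no branch with the earlier trees chosen for the same $\Pi$ and a different $\zeta$. The sets
\[\cZ_\zeta=\lim(\Tmax)\setminus\bigcup_{T\in Q}\lim(S_{T,\zeta})\]
are in $\bI_Q$. A branch outside all $\cZ_\zeta$ would lie on two chosen trees with the same $\Pi$ and different $\zeta$, which is impossible.
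\end{proof}

\begin{thebibliography}{99}

\bibitem{BHL} J.~Brendle, L.~Halbeisen and B.~L\"owe, \emph{Silver measurability and its relation to other regularity properties}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 135--149.

\bibitem{BK} J.~Brendle and Y.~Khomskii, \emph{Polarized partitions on the second level of the projective hierarchy}, Ann. Pure Appl. Logic \textbf{163} (2012), 1345--1357.

\bibitem{BL} J.~Brendle and B.~L\"owe, \emph{Solovay-type characterizations for forcing-algebras}, J. Symbolic Logic \textbf{64} (1999), 1307--1323.

\bibitem{FGKS} A.~Fischer, M.~Goldstern, J.~Kellner and S.~Shelah, \emph{Creature forcing and five cardinal characteristics in Cicho\'n's diagram}, Arch. Math. Logic \textbf{56} (2017), 1045--1103.

\bibitem{HS} H.~Horowitz and S.~Shelah, \emph{Saccharinity with ccc}, arXiv:1610.02706.

\bibitem{JMS} H.~Judah, A.~W.~Miller and S.~Shelah, \emph{Sacks forcing, Laver forcing, and Martin's axiom}, Arch. Math. Logic \textbf{31} (1992), 145--161.

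\bibitem{KS09} J.~Kellner and S.~Shelah, \emph{Decisive creatures and large continuum}, J. Symbolic Logic \textbf{74} (2009), 73--104.

\bibitem{KS} J.~Kellner and S.~Shelah, \emph{Saccharinity}, J. Symbolic Logic \textbf{76} (2011), 1153--1183; arXiv:math/0511330.

\bibitem{RS} A.~Ros{\l}anowski and S.~Shelah, \emph{Norms on possibilities I: forcing with trees and creatures}, Mem. Amer. Math. Soc. \textbf{141} (1999), no.~671.

\bibitem{Sch} J.~Schilhan, \emph{$\Sigma^1_3$ sets in the Sacks model}, arXiv:2506.15308.

\bibitem{Sh84} S.~Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. \textbf{48} (1984), 1--47.

\bibitem{Sh26} S.~Shelah, \emph{Homogeneous forcing}, arXiv:2603.17949.

\bibitem{SZ} S.~Shelah and J.~Zapletal, \emph{Ramsey theorems for product of finite sets with submeasures}, Combinatorica \textbf{31} (2011), 225--244.

\bibitem{Si} P.~Simon, \emph{Sacks forcing collapses $\mathfrak c$ to $\mathfrak b$}, Comment. Math. Univ. Carolin. \textbf{34} (1993), 707--710.

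\bibitem{So} R.~M.~Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.

\end{thebibliography}

\end{document}
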